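\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks[1]
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\trp}{\operatorname{tr}_{\perp}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{The dimension of truthful insurance on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many dimensions does a truthful public choice need in order to remove the risk of disagreement? We study lotteries on the unit sphere of $\R^d$ that are strategy-proof for all increasing-concave evaluations of alignment and efficient at binary profiles. Chen and Wang showed that efficiency at every three-position profile then forces random dictatorship. We show that profiles with at most $\lfloor d/2\rfloor$ dissenters suffice, however large the population, and that this number is optimal. When control depends only on camp size, three balanced camps of $m$ participants can therefore be completely insured if and only if $d\geq2m+2$. This closes the known gap between $m+3$ and $2m+2$. Below the threshold the smallest attainable risk is $e^{-\Theta(d)}$, where the previous explicit floor was $e^{-1000d^2}$. All these results follow from one restriction: dimension bounds the degree of a polynomial that is confined by the coalitions' winning probabilities.
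\end{abstract}

\section{Introduction}\label{sec:intro}
An institution that must act with fixed intensity cannot settle a disagreement by acting less. It can randomize instead, and a participant bears no risk if the randomization is orthogonal to her ideal direction. Orthogonal directions are scarce when the population is large. This paper determines how many dimensions truthful insurance requires.

We use the model of \citet{cw}. Ideals and outcomes are unit vectors in $\R^d$, and truthful reporting must be optimal for every increasing-concave evaluation of their inner product (ICV-SP). If the rule is efficient whenever only two directions are reported, each coalition has a fixed probability of winning a two-way contest, called its control. Chen and Wang prove that efficiency at all three-position profiles leaves only random dictatorships. They also show that a randomly drawn majority committee of at most $d-1$ members offers truthful compromise. Their general lower bounds leave room for other rules to do much better than these committees.

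Our first result strengthens their characterization. Three-position efficiency is needed only at profiles where all but $\lfloor d/2\rfloor$ participants agree (Theorem~\ref{thm:main}). Equivalently, every rule other than a random dictatorship gives some coalition of at most $\lfloor d/2\rfloor$ members more control than its members have separately. We obtain the optimal threshold for every dimension and population. Their special conclusion in dimensions two and three is the case of one dissenter, and their pair test in dimension four is the case of two.

The second result is the exact dimension of complete insurance. Take three camps of size $m$ whose ideals sum to zero, and let control depend only on coalition size. \citet[Section~3.4]{cw} place the least dimension that permits complete insurance between $m+3$ and $2m+2$. We prove that it is $2m+2$ (Corollary~\ref{cor:dimension}). Their Proposition~4 gives this value within a class of delegations to insured committees. Here the comparison includes every binary-efficient ICV-SP rule, even rules that are not measurable in the reports.

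The third result concerns lower dimensions. Their explicit variance floor is $e^{-1000d^2}$, valid for $d\leq m+2$. We prove a floor that is exponential in $d$ on the entire range $d\leq2m+1$ (Proposition~\ref{prop:floor} and Corollary~\ref{cor:risk}). Committees attain this order. Hence reducing the welfare loss to a fraction $\varepsilon$ of the random-dictatorship loss requires dimension of order exactly $\min\{m,\log(1/\varepsilon)\}$.

The common source of these results is a degree bound (Theorem~\ref{thm:degree}). When one camp is pivotal between two nearly opposite camps, the unit-norm constraint determines how much outcome risk a compromise must carry. We show that, to leading order, a participant can change this risk only in directions orthogonal to her own report. At most $d-2$ participants outside the pivotal camp can therefore interact in determining its size.

\subsection{Related literature}\label{sec:literature}
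The closest work is \citet{cw}, and Section~\ref{sec:model} lists the results we take from it. We also borrow its use of antipodal profiles, guaranteed atoms, quadratic evaluations and averaging over labels. Its lower bounds separate a mean from a feasible support at profiles with one central camp, and they give positive control to coalitions of size $d-2$. Our second-moment argument treats two opposite camps together and reaches size $\lfloor d/2\rfloor$.

For deterministic rules, dictatorship on a sphere is studied by \citet{cps} and on strictly convex frontiers by \citet{cwfrontier}. Random dictatorship under first-order incentives goes back to \citet{gibbard}, and to \citet{dps} for public goods in Euclidean space. \citet{greenberg} relates dimension to the majority quota needed for a nonempty core. Our threshold concerns individual incentives and has no direct Euclidean counterpart. In Euclidean space, coordinatewise medians and their random rotations \citep[see][]{barak} are truthful and respect majorities in every dimension.

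Three devices in the proofs are standard. The envelope argument follows \citet{ms}. Averaging a multilinear polynomial over sets of equal size is due to \citet{mp}. Vanishing mixed differences or derivatives appear as conditions for budget balance with transfers in \citet{walker} and \citet{lm}. In our argument the unit-norm constraint takes the place of the budget.

\section{Model}\label{sec:model}
Let $N=\{1,\ldots,n\}$, $d\geq2$, and let $S$ be the unit sphere of $\R^d$. A rule $P$ assigns a Borel probability $P(r)$ on $S$ to each report profile $r\in S^N$. We write $X$ for the outcome and $\E_r$ for expectation under $P(r)$. The dependence on $r$ is unrestricted. The rule is \emph{ICV-SP} if
\[
 \E_{(p,r_{-i})}\phi(p\cdot X)\geq\E_{(p',r_{-i})}\phi(p\cdot X)
\]
for all $i,p,p',r_{-i}$ and all bounded nondecreasing concave $\phi:[-1,1]\to\R$. The number $p\cdot X$ is the alignment of type $p$. A camp is a set of participants with a common report.

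A lottery is \emph{ex-post efficient} at $r$ if it is concentrated on points of $S$ that are Pareto efficient for the reported alignments. It is \emph{SD-efficient} if no lottery improves every reported alignment in the sense of first-order stochastic dominance, with one strict improvement. Let $\mathcal E_k$ be the set of profiles with at most $k$ distinct reports. We call a rule \emph{admissible} if it is ICV-SP and efficient in either sense on $\mathcal E_2$. It is equivalent to require efficiency only at unanimous and orthogonal binary profiles \citep[Lemma~1]{cw}. A \emph{random dictatorship} is a rule $P(r)=\sum_i\alpha_i\delta_{r_i}$ with a fixed probability vector $\alpha$.

We use the following results of \citet{cw}. In (F1)--(F4), $P$ is admissible.
\begin{itemize}
\item[(F1)] \emph{Binary control} (their Lemma~1). There are numbers $w_J\in[0,1]$, $J\subseteq N$, with $w_\varnothing=0$ and $w_{N\setminus J}=1-w_J$, such that the lottery is $w_J\delta_a+(1-w_J)\delta_b$ whenever $J$ reports $a$ and $N\setminus J$ reports $b$. Lotteries of this form are efficient in both senses.
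\item[(F2)] \emph{Guarantees} (their Lemma~2). If all members of $J$ report $a$, then $P(r)\{a\}\geq w_J$. For disjoint sets, $w_{J\cup J'}\geq w_J+w_{J'}$.
\item[(F3)] \emph{Characterization} (their Theorem~1). In either sense, $P$ is efficient on $\mathcal E_3$ if and only if it is a random dictatorship. For $d\leq3$, every admissible rule is a random dictatorship.
\item[(F4)] \emph{Means} (their Theorem~2). Let $d\geq4$, let $\sigma$ be the uniform probability on $S$, and put $a_d=\int|v_1|\,d\sigma(v)$. At every profile,
\begin{equation}\label{eq:mean}
 G(r):=\E_rX=\frac1{a_d}\int_Sv\,\bigl[2w_{\{i:r_i\cdot v>0\}}-1\bigr]\,d\sigma(v).
\end{equation}
\item[(F5)] \emph{Committees} (their Proposition~1 and its construction). For odd $k$ with $3\leq k\leq\min\{n,d-1\}$ there is an anonymous admissible rule $P_{n,k}$ that is not a random dictatorship. It draws $k$ participants uniformly. If more than half of them report one direction, that direction is the outcome.
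\end{itemize}

Control is \emph{size-dependent} if $w_J=\omega_{|J|}$, as it is for anonymous rules. For $n=3m$, a \emph{balanced equilateral} profile has three camps of size $m$ whose reports sum to zero. Under size-dependent control, each alignment at such a profile has law
\begin{equation}\label{eq:balanced}
 \omega_m\delta_1+2\omega_m\delta_{-1/2}+(1-3\omega_m)\delta_0
\end{equation}
\citep[Theorems~1--2]{cw}. Insurance is \emph{complete} if every alignment is almost surely constant, which here means $\omega_m=0$.

\section{Efficiency, dimension, and insurance}\label{sec:results}
\subsection{Efficiency near unanimity}\label{subsec:efficiency}
We begin with the amount of disagreement at which efficiency rules out compromise. Let
\[
 \mathcal D_j=\{r\in\mathcal E_3:\text{at least $n-j$ participants report the same direction}\}.
\]
\begin{theorem}\label{thm:main}
Let $d\geq2$, $n\geq1$ and $h=\min\{\lfloor d/2\rfloor,\lceil n/2\rceil\}$. For an admissible rule $P$, the following are equivalent:
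\begin{enumerate}
\item $P$ is ex-post efficient on $\mathcal D_h$.
\item $P$ is SD-efficient on $\mathcal D_h$.
\item $w_J=\sum_{i\in J}w_{\{i\}}$ for every coalition with $|J|\leq h$.
\item $P$ is a random dictatorship.
\end{enumerate}
If $h\geq2$, some anonymous admissible rule satisfies statements 1--3 with $h-1$ in place of $h$ and is not a random dictatorship.
\end{theorem}

For $d\leq3$ we have $h=1$ and $\mathcal D_1\subseteq\mathcal E_2$, so the statement reduces to the last part of (F3). For $d\geq4$ it replaces $\mathcal E_3$ by profiles whose number of dissenters is bounded independently of population. The substantial implication is from statement~3 to statement~4. We prove it after stating the restriction on which it rests.

\subsection{Control and polynomial degree}\label{subsec:degree}
Define the \emph{excess control} of a coalition by
\[
 \zeta_J=w_J-\alpha(J),\qquad\alpha(J)=\sum_{i\in J}w_{\{i\}}.
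\]
By (F1) and (F2), $\zeta$ is nonnegative and monotone, and $\zeta_J+\zeta_{N\setminus J}=\zeta_N$. A function $q$ on the subsets of a finite set has a unique expansion $q(J)=\sum_{L\subseteq J}c_L$. It has \emph{degree at most $k$} if $c_L=0$ whenever $|L|>k$. Equivalently, all its mixed differences in $k+1$ distinct labels vanish.

\begin{theorem}\label{thm:degree}
Let $P$ be admissible and let $N=A\sqcup B\sqcup C$ with $A\ne\varnothing$. There is a function $q$ of degree at most $d-2$ on the subsets of $B\cup C$ such that, for every $J\subseteq B\cup C$,
\begin{equation}\label{eq:sandwich}
 \max\{0,\ \zeta_J-\zeta_B-\zeta_C\}\leq q(J)\leq
 \min\{\zeta_J,\ \zeta_{J\cup B}+\zeta_{J\cup C}-\zeta_J-\zeta_B-\zeta_C\}.
\end{equation}
\end{theorem}

For the committee rule $P_{n,k}$, one can take $q(J)$ to be the probability that $J$ holds a committee majority while neither $B$ nor $C$ does. On this event the committee contains a member of $A$, and hence at most $d-2$ members of $B\cup C$. This explains the degree. The theorem says that every admissible rule obeys the same bound, whether or not it uses committees. Appendix~\ref{app:degree} obtains $q$ as a limit of rescaled outcome variances.

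We use two consequences of \eqref{eq:sandwich}. Put $\kappa=\zeta_N-\zeta_B-\zeta_C=\zeta_{A\cup C}-\zeta_C$ and $\rho=1-w_B-w_C=w_{A\cup C}-w_C$. Then
\begin{align}
 0\leq q(J)&\leq\zeta_J,& |q(J)-\kappa|&\leq\zeta_{N\setminus J},\label{eq:zeta-form}\\
 0\leq q(J)&\leq w_J,& |q(J)-\rho|&\leq w_{N\setminus J}.\label{eq:w-form}
\end{align}
For \eqref{eq:zeta-form}, bound $\zeta_{J\cup B}$ and $\zeta_{J\cup C}$ by $\zeta_N$. For \eqref{eq:w-form}, observe that $\zeta_J-\zeta_B-\zeta_C\geq w_J-w_B-w_C$ and that the last expression in \eqref{eq:sandwich} is unchanged when $w$ replaces $\zeta$.

Let $Q(j)$ be the average of $q(J)$ over the sets of size $j$, for $0\leq j\leq n-|A|$. A fixed $L$ is contained in a fraction $\binom j{|L|}/\binom{n-|A|}{|L|}$ of these sets. Thus $Q$ extends to a real polynomial of degree at most $d-2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement~4 implies statements 1 and 2 by (F3). Assume statement 1 or 2, and let $i\in J$ with $2\leq|J|\leq h$. The three sets $J\setminus\{i\}$, $\{i\}$ and $N\setminus J$ are nonempty. Treating them as camps gives a three-person rule. It is ICV-SP, because a camp's deviation can be carried out one member at a time. All its profiles belong to $\mathcal D_h$, so it is a random dictatorship by (F3). Hence $w_J=w_{J\setminus\{i\}}+w_{\{i\}}$, and induction gives statement~3.

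Assume statement~3. We show that $\zeta_N=0$. If $n\leq2h$, split $N$ into two sets of size at most $h$ and use $\zeta_N=\zeta_J+\zeta_{N\setminus J}$. Otherwise $h=\lfloor d/2\rfloor$ and $h<n-h$. Take any $i$ and $C\subseteq N\setminus\{i\}$, and apply Theorem~\ref{thm:degree} with $A=\{i\}$. By \eqref{eq:zeta-form},
\[
 Q(0)=\cdots=Q(h)=0,\qquad Q(n-h)=\cdots=Q(n-1)=\kappa.
\]
Rolle's theorem gives $h+(h-1)$ distinct zeros of $Q'$. Since $d-3\leq2h-2$, the polynomial $Q'$ vanishes, and so $\kappa=0$. Thus $\zeta_{C\cup\{i\}}=\zeta_C$ for all $i$ and $C$, which gives $\zeta_N=0$. The singleton weights therefore sum to one. By (F2), $P(r)\geq\sum_iw_{\{i\}}\delta_{r_i}$ as measures at every profile, so equality holds.

Finally let $h\geq2$. Then $3\leq2h-1\leq\min\{n,d-1\}$, so $P_{n,2h-1}$ exists. At a profile in $\mathcal D_{h-1}$, the large camp holds a majority in every committee, and its ideal is selected surely. This lottery is efficient in both senses. In particular every coalition of size at most $h-1$ has zero control. By (F5) the rule is not a random dictatorship.
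\end{proof}

\subsection{The dimension of complete insurance}\label{subsec:complete}
Let $D_{\min}(m)$ be the least dimension in which an admissible rule with size-dependent control completely insures a balanced equilateral profile of $3m$ participants.

\begin{corollary}\label{cor:dimension}
Let $s\geq1$ and $n\geq2s+1$. An admissible rule with $w_J=0$ for all $|J|\leq s$ exists if and only if $d\geq2s+2$. In particular,
\[
 D_{\min}(m)=2m+2\qquad(m\geq1).
\]
For odd $n\geq3$, some admissible rule decides every binary disagreement by simple majority if and only if $d\geq n+1$.
\end{corollary}
\begin{proof}
If $d\geq2s+2$, use $P_{n,2s+1}$. If $d\leq2s+1$, then $h\leq s$. By Theorem~\ref{thm:main}, such a rule would be a random dictatorship in which every weight is zero, which is impossible. The remaining assertions are the cases $s=m$, by \eqref{eq:balanced}, and $s=(n-1)/2$.
\end{proof}

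Symmetry is not the source of this bound. If an admissible rule gives everyone zero alignment at every assignment of labels to one balanced equilateral profile, then (F2) gives $w_J=0$ for all $|J|=m$. Again $d\geq2m+2$.

\subsection{Risk below the threshold}\label{subsec:risk}
Corollary~\ref{cor:dimension} says that coalitions of size $\lfloor d/2\rfloor$ cannot all be powerless. The degree bound also gives a quantitative version. For an arbitrary admissible rule, let $\omega_s$ denote the average of $w_J$ over the coalitions of size $s$.

\begin{proposition}\label{prop:floor}
Every admissible rule satisfies
\begin{equation}\label{eq:floor}
 \omega_s\geq\frac1d\Bigl(\frac s{4n}\Bigr)^{\lceil d/2\rceil}
 \qquad(\lfloor d/2\rfloor\leq s\leq n).
\end{equation}
\end{proposition}

The bound of \citet[Proposition~2]{cw} is $\frac12(s/en)^{1000d^2}$ for $s\geq d-2$. In the other direction, let $h=\lfloor d/2\rfloor\geq2$ and $n\geq2h-1$. A union bound over the sets of $h$ committee seats shows that $P_{n,2h-1}$ has
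\[
 \omega_s\leq\binom{2h-1}h\Bigl(\frac sn\Bigr)^h\leq\Bigl(\frac{4s}n\Bigr)^{\lfloor d/2\rfloor},
\]
and this rule has $\omega_s=0$ for $s<h$. Thus the range of $s$ in \eqref{eq:floor} is optimal. The exponent of the population share is optimal for even $d$ and within one of optimal for odd $d$.

\begin{proof}
Averaging $P$ over all permutations of the labels preserves ICV-SP and the form of the lotteries in (F1). We may therefore assume $w_J=\omega_{|J|}$. If $2s\geq n$, then $\omega_s\geq1/2$. Let $2s<n$, and put
\[
 h=\lfloor d/2\rfloor,\qquad\ell=\lceil d/2\rceil,\qquad
 t=\lfloor s/h\rfloor\geq\frac s{2h},\qquad\gamma=\frac{n-2s}t.
\]
The interval $[0,n]$ is a union of at most $2n/t$ intervals of length $t$ with integer endpoints. Hence we can choose the partition in Theorem~\ref{thm:degree} with $|A|=t$ and
\begin{equation}\label{eq:rho-large}
 \rho=\omega_{|C|+t}-\omega_{|C|}\geq\frac t{2n}\geq\frac s{4hn}.
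\end{equation}

Consider the $d$ nodes $\mathcal L=\{0,-1,\ldots,1-\ell\}$ and $\mathcal R=\{\gamma,\gamma+1,\ldots,\gamma+h-1\}$. The map $x\mapsto s+tx$ sends $\mathcal L$ to integers in $[0,s]$ and $\mathcal R$ to integers in $[n-s,n-t]$. By \eqref{eq:w-form}, $Q(s+tx)$ is within $\omega_s$ of zero on $\mathcal L$ and within $\omega_s$ of $\rho$ on $\mathcal R$. Put $c_x=\prod_{x'\ne x}(x-x')^{-1}$, with the product over the other nodes. The divided difference $\sum_xc_xQ(s+tx)$ has order $d-1$ and so vanishes. Consequently
\begin{equation}\label{eq:divided}
 \rho\,\Bigl|\sum_{x\in\mathcal R}c_x\Bigr|\leq\omega_s\sum_{x\in\mathcal L\cup\mathcal R}|c_x|.
\end{equation}

Write $(x)_k=x(x+1)\cdots(x+k-1)$. The sum on the left is the divided difference of $1/(x)_\ell$ on $\mathcal R$. The forward difference of $1/(x)_k$ is $-k/(x)_{k+1}$, so
\[
 \Bigl|\sum_{x\in\mathcal R}c_x\Bigr|=\frac{(d-2)!}{(h-1)!\,(\ell-1)!\,(\gamma)_{d-1}}.
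\]
Bounding the distances to the opposite group of nodes from below gives
\[
 \sum_{x\in\mathcal R}|c_x|\leq\frac{2^{h-1}}{(h-1)!\,(\gamma)_\ell},\qquad
 \sum_{x\in\mathcal L}|c_x|\leq\frac{2^{\ell-1}}{(\ell-1)!\,(\gamma)_h}.
\]
Since $1+\gamma/h\leq2n/s$, inequality \eqref{eq:divided} yields
\[
 \rho\leq\omega_s\left[2^{h-1}\frac{(\gamma+\ell)_{h-1}}{(\ell)_{h-1}}
 +2^{\ell-1}\frac{(\gamma+h)_{\ell-1}}{(h)_{\ell-1}}\right]
 \leq2\omega_s\Bigl(\frac{4n}s\Bigr)^{\ell-1}.
\]
Together with \eqref{eq:rho-large} and $2h\leq d$, this proves \eqref{eq:floor}.
\end{proof}

By \eqref{eq:balanced}, a participant's loss $\phi(0)-\E\phi(r_i\cdot X)$ at a balanced equilateral profile is $3\omega_m$ times her loss under equal-weight random dictatorship, for every evaluation $\phi$. Her alignment variance is $3\omega_m/2$. Let $R(m,d)$ be the infimum of the relative loss $3\omega_m$ over admissible rules with size-dependent control and $n=3m$.

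\begin{corollary}\label{cor:risk}
If $d\geq2m+2$, then $R(m,d)=0$. If $4\leq d\leq2m+1$, then
\begin{equation}\label{eq:risk}
 \frac3d\,12^{-\lceil d/2\rceil}\leq R(m,d)\leq\frac3{\sqrt2}\Bigl(\frac89\Bigr)^{(d-2)/2}.
\end{equation}
For $0<\varepsilon\leq1/2$, the least dimension permitting relative loss at most $\varepsilon$ lies between two absolute positive multiples of $\min\{m,\log(1/\varepsilon)\}$.
\end{corollary}
\begin{proof}
The first assertion is Corollary~\ref{cor:dimension}, and the lower bound is \eqref{eq:floor} with $s=m$. The upper bound is the estimate of \citet[Section~3.2]{cw} for the largest feasible odd committee. For $d\geq4$ the lower bound is at least $6^{-d}$, and for $d\leq3$ the relative loss is one by (F3). Relative loss at most $\varepsilon$ thus requires $d\geq\min\{2m+2,\log_6(1/\varepsilon)\}$. Committees achieve it in dimension $O(\min\{m,\log(1/\varepsilon)\})$.
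\end{proof}

\section{Conclusion}
In dimension $d$, the coalitions of at most $\lfloor d/2\rfloor$ members decide whether a truthful binary-efficient rule can compromise at all. If they have no excess control, no coalition has any. Majority committees therefore achieve complete insurance in the smallest possible dimension, and approximate insurance in the smallest dimension up to a constant factor.

We have not determined $R(m,d)$ exactly for $4\leq d\leq2m+1$. The two bounds in \eqref{eq:risk} have different bases, and it remains open whether the largest odd majority committee minimizes risk among all admissible rules in this range.

\appendix
\section*{Appendix}
Appendix~\ref{app:tools} derives three consequences of incentives, and Appendix~\ref{app:degree} uses them to prove Theorem~\ref{thm:degree}. For $d\leq3$ that theorem holds with $q=0$, by (F3). We therefore fix $d\geq4$ and an admissible rule. The letter $K$ and the constants in $O(\cdot)$ depend only on $n$ and $d$, and $K$ may change between occurrences.

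\section{Incentive tools}\label{app:tools}
\subsection{Convex comparisons and envelopes}
Changing $r_i$ to $r_i'$ alters the integrand in \eqref{eq:mean} only on a set of measure $\angle(r_i,r_i')/\pi$. Hence
\begin{equation}\label{eq:lipschitz}
 \|G(r)-G(r')\|\leq K\sum_i\|r_i-r_i'\|.
\end{equation}
Give each participant a fixed sign $\tau_i\in\{-1,1\}$. A group is \emph{on the axis} $p\in S$ if each member $i$ reports $\tau_ip$.

\begin{lemma}\label{lem:convex}
Suppose a group is on the axis $p$ at $r$ and on the axis $p'$ at $r'$, and all other reports agree. For every convex $L$-Lipschitz $\psi:[-1,1]\to\R$,
\[
 \E_r\psi(p\cdot X)\leq\E_{r'}\psi(p\cdot X)+KL\|p-p'\|^2.
\]
\end{lemma}
\begin{proof}
It suffices to move one member, with sign $\tau$, and then add the inequalities. The function $u\mapsto Lu-\psi(\tau u)$ is nondecreasing and concave. ICV-SP for type $\tau p$, followed by the linear incentive inequality of type $\tau p'$, gives
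\begin{align*}
 \E_r\psi(p\cdot X)-\E_{r'}\psi(p\cdot X)
 &\leq L\tau p\cdot[G(r)-G(r')]\\
 &\leq L\tau(p-p')\cdot[G(r)-G(r')].
\end{align*}
Now apply \eqref{eq:lipschitz}.
\end{proof}

In the next two lemmas $p(t)$, $0\leq t\leq\ell$, is a unit-speed great-circle arc. At the profile $r(t)$ a fixed group is on the axis $p(t)$, and the other reports do not depend on $t$.

\begin{lemma}\label{lem:envelope}
If $\Psi(t,u)$ is smooth on $[0,\ell]\times[-1,1]$, then $U(t)=\E_{r(t)}\Psi(t,p(t)\cdot X)$ is Lipschitz. For almost every $t$,
\[
 U'(t)=\E_{r(t)}\bigl[\Psi_t(t,p(t)\cdot X)+\Psi_u(t,p(t)\cdot X)\,p'(t)\cdot X\bigr].
\]
\end{lemma}
\begin{proof}
Write $\Psi=(\Psi+\Lambda u^2)-\Lambda u^2$ with $\Lambda$ large. By linearity we may assume that $\Psi$ is convex in $u$. Lemma~\ref{lem:convex} then gives a constant $c$ such that, for all $t,t'$,
\[
 U(t')\leq\E_{r(t)}\Psi(t',p(t')\cdot X)+c(t'-t)^2.
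\]
The right side is differentiable in $t'$, has uniformly bounded derivative, and equals $U(t)$ at $t'=t$. Exchanging $t$ and $t'$ shows that $U$ is Lipschitz. At an interior point $t$ where $U$ is differentiable, the two sides have the same derivative.
\end{proof}

\subsection{Angular quantiles}
Call two real random variables, or their laws, \emph{$\ell$-close} if their distribution functions satisfy $F(\theta)\leq\tilde F(\theta+\ell)$ and $\tilde F(\theta)\leq F(\theta+\ell)$ for every $\theta$. Along a chain of such comparisons the distances add.

\begin{lemma}\label{lem:quantile}
The law of $\angle(p(0),X)$ at $r(0)$ and the law of $\angle(p(\ell),X)$ at $r(\ell)$ are $\ell$-close.
\end{lemma}
\begin{proof}
Let $F_t$ be the distribution function of $\angle(p(t),X)$ at $r(t)$. Since the arc can be reversed, it suffices to prove $F_0(\theta)\leq F_\ell(\theta+\ell)$. We may assume $0\leq\theta<\pi-\ell$. Take $\delta>0$ with $\theta+\ell+2\delta<\pi$, and a smooth nonincreasing $\chi$ equal to one on $(-\infty,\theta+\delta]$ and to zero on $[\theta+2\delta,\infty)$. The function $\Psi(t,u)=\chi(\arccos u-t)$ is smooth, being constant near $u=1$ and near $u=-1$. For $u=p(t)\cdot X\in(-1,1)$,
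\[
 \Psi_t+\Psi_u\,p'(t)\cdot X
 =-\chi'(\arccos u-t)\left[1+\frac{p'(t)\cdot X}{\sqrt{1-u^2}}\right]\geq0,
\]
because $p(t)$ and $p'(t)$ are orthonormal. At $u=\pm1$ the left side is zero. Lemma~\ref{lem:envelope} gives $F_0(\theta)\leq U(0)\leq U(\ell)\leq F_\ell(\theta+\ell+2\delta)$. Let $\delta\downarrow0$.
\end{proof}

Combining the lemma with the triangle inequality gives the following.
\begin{itemize}
\item[$(*)$] If one participant moves from the axis $o$ to an axis at angle at most $\ell$ from $o$, the laws of $\angle(o,X)$ before and after the move are $2\ell$-close.
\end{itemize}

\section{The degree bound}\label{app:degree}
\subsection{A pivotal camp between opposite camps}\label{app:setup}
Fix the partition in Theorem~\ref{thm:degree}. Put $I=B\cup C$ and $\rho=1-w_B-w_C$. Give the members of $B$ sign $-1$ and all others sign $1$.

Suppose first that $A$ reports $a$ and $I$ is on an axis $o\ne\pm a$. The bracket in \eqref{eq:mean} is then $(w_C-w_B)\sgn(o\cdot v)+\rho\sgn(a\cdot v)$ almost everywhere. Since $\int v\sgn(p\cdot v)\,d\sigma=a_dp$ for unit $p$, the mean is $(w_C-w_B)o+\rho a$. Removing the atoms guaranteed to $B$ and $C$ leaves a nonnegative measure on $S$ with mass $\rho$ and first moment $\rho a$. The lottery is therefore
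\begin{equation}\label{eq:base}
 w_C\delta_o+\rho\,\delta_a+w_B\delta_{-o}.
\end{equation}

We perturb this profile. Fix orthonormal vectors $e,f$, and let $Z=\{e,f\}^\perp$, a space of dimension $d-2$. Let $Y$ be the set of families $y=(y_i)_{i\in I}$ with
\[
 y_i=x_if+z_i,\qquad x_i\in[0,1],\quad z_i\in Z,\quad\|z_i\|\leq1.
\]
For $\varepsilon>0$ and $\sqrt\varepsilon\leq\beta\leq1/4$, put
\[
 a=\cos\beta\,e+\sin\beta\,f,\qquad p_i=e+\varepsilon y_i.
\]
At the profile $r(y)$, camp $A$ reports $a$ and each $i\in I$ is on the axis $p_i/\|p_i\|$. Throughout, $\varepsilon$ is smaller than a positive constant depending only on $n$ and $d$. Note that $\varepsilon/\beta\leq\sqrt\varepsilon$. All estimates are uniform in $y$ and $\beta$.

Each $p_i$ is at angle at most $2\varepsilon$ from $e$. By $(*)$, the law of $\angle(e,X)$ at $r(y)$ is $4n\varepsilon$-close to its law under \eqref{eq:base} with $o=e$. Hence the disjoint sets
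\[
 \Omega_\pm=\{v\in S:\angle(\pm e,v)\leq4n\varepsilon\},\qquad
 \Omega_0=\{v\in S:|\angle(e,v)-\beta|\leq4n\varepsilon\}
\]
have exactly the probabilities
\begin{equation}\label{eq:masses}
 P(r(y))(\Omega_+)=w_C,\qquad P(r(y))(\Omega_0)=\rho,\qquad P(r(y))(\Omega_-)=w_B.
\end{equation}
Write $\E_+,\E_0,\E_-$ for the integrals over these sets with respect to $P(r(y))$, without normalization. Put $\xi=X-a$ and $\xi_e=e\cdot\xi$. Then
\begin{equation}\label{eq:band}
 \|\xi\|\leq3\beta,\qquad|\xi_e|\leq K\varepsilon\beta\qquad\text{on }\Omega_0.
\end{equation}

Define the bounded quantities
\[
 b_\pm(y)=\varepsilon^{-1}\E_\pm[f\cdot X],\qquad
 g(y)=\varepsilon^{-1}f\cdot[G(r(y))-G(r(0))].
\]
By \eqref{eq:base} and \eqref{eq:masses},
\[
 G(r(y))-G(r(0))=\E_+[X-e]+\E_0\xi+\E_-[X+e].
\]
The $e$-component of the left side is $O(\varepsilon^2)$, since the integrand in \eqref{eq:mean} changes only where $|e\cdot v|\leq2\varepsilon$. The integrals over $\Omega_\pm$ also have $e$-components $O(\varepsilon^2)$. Thus $\E_0\xi_e=O(\varepsilon^2)$, while $\E_0[f\cdot\xi]=\varepsilon(g-b_+-b_-)$. The unit-norm constraint gives $\|\xi\|^2=-2a\cdot\xi$, so
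\begin{equation}\label{eq:budget}
 \E_0\|\xi\|^2=2\varepsilon\sin\beta\,(b_++b_--g)+O(\varepsilon^2)=O(\varepsilon\beta).
\end{equation}

Let $\tilde\xi$ be $\xi$ with its $e$-component divided by $\varepsilon$, and define the positive semidefinite matrix
\[
 H(y)=\frac{\E_0[\tilde\xi\tilde\xi^\top]}{2\varepsilon\sin\beta}.
\]
Write $\trp H=\operatorname{tr}H-e^\top He$. By \eqref{eq:band} and \eqref{eq:budget},
\begin{equation}\label{eq:trace}
 \trp H(y)=b_+(y)+b_-(y)-g(y)+O(\sqrt\varepsilon).
\end{equation}
The function $q$ will be a limit of this trace. For $T\subseteq I$ and $z\in Z^I$, let $y^{T,z}$ have components $z_i$, with $x_i=1$ for $i\in T$ and $x_i=0$ otherwise. The symbol $\sd$ denotes symmetric difference.

\subsection{Control bounds the total risk}
\begin{lemma}\label{lem:trace}
Let $J\subseteq I$ and $T=C\sd J=(B\cap J)\cup(C\setminus J)$. If $\|z_i\|\leq\eta\leq1$ for all $i$, then $\trp H(y^{T,z})$ satisfies the bounds on $q(J)$ in \eqref{eq:sandwich} up to an error $K(\eta+\sqrt\varepsilon)$.
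\end{lemma}
\begin{proof}
The trace is nonnegative, so three bounds remain. In this proof $\approx$ and $\lesssim$ denote relations that hold up to an additive error $O(\eta+\sqrt\varepsilon)$. We keep $z$ fixed and write $g(T')$ and $b_\pm(T')$ for the values at $y^{T',z}$. Put $o_0=e$, $o_1=(e+\varepsilon f)/\|e+\varepsilon f\|$ and $\theta=\angle(o_0,o_1)=\arctan\varepsilon$. Participant $i$'s axis is within angle $\eta\varepsilon$ of $o_{x_i}$.

\smallskip
\noindent\textit{Step 1: The mean.}
When $z=0$ all reports lie in the plane of $e$ and $f$. Formula \eqref{eq:mean} then reduces to $\frac14\int_0^{2\pi}v\,[2w_{\{i:r_i\cdot v>0\}}-1]\,d\varphi$, with $v=\cos\varphi\,e+\sin\varphi\,f$. Moving $T'$ from the axis $o_0$ to $o_1$ changes the integrand only for $\varphi\in(\pi/2,\pi/2+\theta)$ and on the opposite arc, and the two arcs contribute equally. On the first arc, the set with negative projection changes from $C$ to $C\sd T'$. The $f$-component of the mean therefore changes by $(w_C-w_{C\sd T'})\sin\theta$. By \eqref{eq:lipschitz},
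\begin{equation}\label{eq:g}
 g(T')\approx w_C-w_{C\sd T'}\qquad(T'\subseteq I).
\end{equation}
In particular, \eqref{eq:trace} gives
\begin{equation}\label{eq:trace-J}
 \trp H(y^{T,z})\approx w_J-w_C+b_+(T)+b_-(T).
\end{equation}

\noindent\textit{Step 2: The outcomes near $\pm e$.}
Reach $r(y^{T,z})$ in three stages, starting with all of $I$ on the axis $o_1$. First move the members of $T$ to their final reports, one at a time. Next move $I\setminus T$ jointly to the axis $o_0$. Finally move its members to their final reports, one at a time. Apply $(*)$ in the first and last stages and Lemma~\ref{lem:quantile} in the second. With $\ell=(1+2n\eta)\varepsilon$, the final law of $\angle(o_0,X)$ is $\ell$-close to $w_C\delta_0+\rho\delta_{\beta-\theta}+w_B\delta_\pi$. In view of \eqref{eq:masses}, $\angle(\pm o_0,X)\leq\ell$ almost surely on $\Omega_\pm$. Exchanging the roles of the two axes gives $\angle(\pm o_1,X)\leq\ell$ there as well. Hence
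\[
 0\lesssim\pm\varepsilon^{-1}f\cdot X\lesssim1\qquad\text{almost surely on }\Omega_\pm.
\]
By (F2), the restriction of the lottery to $\Omega_+$ dominates $\sum_{i\in C}w_{\{i\}}\delta_{r_i}$, and the remainder has mass $\zeta_C$. The same holds for $\Omega_-$ and $B$. Since $\varepsilon^{-1}f\cdot r_i\approx\tau_ix_i$,
\[
 0\lesssim b_+(T)-\alpha(C\setminus J)\lesssim\zeta_C,\qquad
 0\lesssim-b_-(T)-\alpha(B\cap J)\lesssim\zeta_B.
\]
Now $w_J-w_C+\alpha(C\setminus J)-\alpha(B\cap J)=\zeta_J-\zeta_C$. Substitution in \eqref{eq:trace-J} gives
\[
 \zeta_J-\zeta_B-\zeta_C\lesssim\trp H(y^{T,z})\lesssim\zeta_J.
\]

\noindent\textit{Step 3: The last upper bound.}
Let $p$ be any possible value of $p_i$. The level $t_+=(1+\cos\beta)/2$ separates the values of $p\cdot X$ on $\Omega_+$ from those on $\Omega_0\cup\Omega_-$. The level $t_-=0$ separates its values on $\Omega_-$ from those on $\Omega_0\cup\Omega_+$. Each function $\min\{\tau_ip\cdot X,\tau_it_\pm\}$ is a permitted evaluation for type $\tau_ip/\|p\|$. Up to terms that are constant by \eqref{eq:masses}, the two expectations are
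\[
 \begin{array}{lll}
 p\cdot(G-\E_+X)&\text{and}\quad p\cdot\E_-X&\text{if }i\in C,\\
 -p\cdot\E_+X&\text{and}\quad-p\cdot(G-\E_-X)&\text{if }i\in B.
 \end{array}
\]
Add the incentive inequalities of the two types $x_i=0$ and $x_i=1$, whose vectors $p$ differ by $\varepsilon f$. It follows that $g-b_+$ and $b_-$ are nondecreasing in $x_i$ for $i\in C$, while $b_+$ and $g-b_-$ are nonincreasing in $x_i$ for $i\in B$.

By $(*)$ and \eqref{eq:base}, $b_+(\varnothing)\approx0$ and $b_-(I)\approx-w_B$. Pass from $\varnothing$ to $T$ by adding first $B\cap J$ and then $C\setminus J$. Pass from $I$ to $T$ by removing first $C\cap J$ and then $B\setminus J$. The monotonicity properties and \eqref{eq:g} give
\begin{align*}
 b_+(T)&\lesssim g(T)-g(B\cap J)\approx w_{J\cup C}-w_J,\\
 b_-(T)+w_B&\lesssim g(T)-g\bigl(B\cup(C\setminus J)\bigr)\approx w_{J\cup B}-w_J.
\end{align*}
By \eqref{eq:trace-J}, $\trp H(y^{T,z})\lesssim w_{J\cup B}+w_{J\cup C}-w_J-w_B-w_C$. The singleton weights cancel in this expression, so $w$ can be replaced by $\zeta$.
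\end{proof}

\subsection{Risk in the direction of the pivotal camp}
The incentives of $A$ make the risk in direction $f$ negligible at a suitable angle $\beta$.

\begin{lemma}\label{lem:pivot}
For every finite $Y_0\subset Y$ and every small $\varepsilon$, there is $\beta\in[\sqrt\varepsilon,1/4]$ such that
\[
 \sum_{y\in Y_0}f^\top H(y)f\leq\frac{K|Y_0|}{\log(1/\varepsilon)}.
\]
\end{lemma}
\begin{proof}
Fix $y$ and $\varepsilon$, and vary $\beta$. Only camp $A$ moves. Abbreviate $s=\sin\beta$, $c=1-\cos\beta$ and $W=1-a\cdot X=-a\cdot\xi$. Let $\chi$ be smooth, zero on $[-1,0]$ and one on $[1/2,1]$. We apply Lemma~\ref{lem:envelope} to $\Psi(\beta,u)=\chi(u)(1-u)^2/(sc)$. Since $a\cdot X>1/2$ on $\Omega_+\cup\Omega_0$ and $a\cdot X<0$ on $\Omega_-$,
\[
 U(\beta)=\frac{\E_+W^2+\E_0W^2}{sc}.
\]
On $\Omega_+$ we have $W=c+O(\varepsilon\beta)$. On $\Omega_0$ we have $W=\|\xi\|^2/2$, so $\E_0W^2=O(\varepsilon\beta^3)$ by \eqref{eq:band} and \eqref{eq:budget}. As $sc$ has order $\beta^3$,
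\begin{equation}\label{eq:U}
 U(\beta)=w_C\,c/s+O(\varepsilon).
\end{equation}

The identity $da/d\beta=(\cos\beta\,a-e)/s$ gives $\partial_\beta W=(W\cos\beta+\xi_e)/s$ at a fixed outcome. Also $(sc)'/(sc)=(1+2\cos\beta)/s$. Therefore
\[
 \partial_\beta\frac{W^2}{sc}=\frac{2W\xi_e-W^2}{s^2c}
 =\frac{\xi_e^2-[(a+e)\cdot\xi]^2}{s^2c}.
\]
On $\Omega_+$ we have $0\leq\xi_e\leq c$, so this derivative is at most $c/s^2=(c/s)'$. On $\Omega_0$, \eqref{eq:band} gives $\xi_e^2/(s^2c)\leq K\varepsilon^2/\beta^2$. By Lemma~\ref{lem:envelope}, for almost every $\beta$,
\[
 \frac{\E_0[((a+e)\cdot\xi)^2]}{s^2c}\leq
 \Gamma_y(\beta):=w_C(c/s)'-U'(\beta)+\frac{K\varepsilon^2}{\beta^2}.
\]
The majorant $\Gamma_y$ is measurable, and \eqref{eq:U} gives $\int_{\sqrt\varepsilon}^{1/4}\Gamma_y\,d\beta\leq K\varepsilon$.

Finally $s\,f\cdot\xi=(a+e)\cdot\xi-(1+\cos\beta)\xi_e$. Using \eqref{eq:band} again,
\[
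 f^\top H(y)f\leq K\left(\frac{\beta\,\Gamma_y(\beta)}\varepsilon+\frac\varepsilon\beta\right)
\]
for almost every $\beta$. The right side has integral at most $K$ with respect to $d\beta/\beta$ on $[\sqrt\varepsilon,1/4]$. For small $\varepsilon$ this interval has $d\beta/\beta$-measure at least $\frac14\log(1/\varepsilon)$. Sum the majorants over $Y_0$, and choose $\beta$ outside the finitely many exceptional null sets at which the sum is at most its average.
\end{proof}

\subsection{Quadratic incentives for the other participants}
\begin{lemma}\label{lem:quadratic}
There are a constant $K_0$, depending only on $n$ and $d$, and symmetric matrices $F_1(y),F_2(y)$ of norm at most $K$, such that $H=F_1-K_0F_2$. Each $F\in\{F_1,F_2\}$ satisfies
\begin{equation}\label{eq:quadratic}
 (e+y_i)^\top F(y)(e+y_i)\leq(e+y_i)^\top F(y')(e+y_i)+K\|y_i-y_i'\|^2
\end{equation}
whenever $y,y'\in Y$ differ only in component $i$.
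\end{lemma}
\begin{proof}
Let $p=e+\varepsilon u$, with $u\perp e$ and $\|u\|\leq2$. By \eqref{eq:band} we can fix $K_0$ so that $|p\cdot\xi|\leq\lambda:=K_0\varepsilon\sin\beta$ on $\Omega_0$. For small $\varepsilon$, we have $p\cdot\xi=1-\cos\beta+O(\varepsilon\beta)>\lambda$ on $\Omega_+$ and $p\cdot\xi<-\lambda$ on $\Omega_-$. The functions
\[
 \psi_2(t)=(|t|-\lambda)_+,\qquad\psi_1(t)=\min\{t^2,\lambda^2\}+2\lambda\psi_2(t)
\]
are convex, with Lipschitz constants $1$ and $2\lambda$ respectively.

Let $D(y)$ be the vector $\E_+[X-e]-\E_-[X+e]$ with its $e$-component divided by $\varepsilon^2$ and its component in $e^\perp$ divided by $\varepsilon$. The definition of $\Omega_\pm$ gives $\|D(y)\|\leq K$. Put
\[
 F_2=\tfrac12(eD^\top+De^\top),\qquad F_1=H+K_0F_2.
\]
We have $p\cdot\xi=\varepsilon(e+u)\cdot\tilde\xi$ and $(e+u)^\top F_2(e+u)=(e+u)\cdot D$. By \eqref{eq:masses}, up to terms that do not depend on $y$,
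\begin{align*}
 \E_{r(y)}\psi_2(p\cdot\xi)&=\varepsilon^2\,(e+u)^\top F_2(y)(e+u),\\
 \E_{r(y)}\psi_1(p\cdot\xi)&=2\varepsilon^3\sin\beta\,(e+u)^\top F_1(y)(e+u).
\end{align*}
Take $u=y_i$ and apply Lemma~\ref{lem:convex} to participant $i$, with the functions $t\mapsto\psi_j(\|p\|t-p\cdot a)$. Her two axes are at distance at most $\varepsilon\|y_i-y_i'\|$. Dividing by the respective prefactors gives \eqref{eq:quadratic}.

It remains to bound $H$. The seminorm $\|v\|_y=(v^\top H(y)v)^{1/2}$ is at most $K\|v\|$ on $e^\perp$, by \eqref{eq:trace}. If $y'$ is obtained by setting $y_i$ to zero, then \eqref{eq:quadratic} for $F_1$ and the bound on $F_2$ give
\[
 \|e\|_y\leq\|e+y_i\|_y+K\leq\|e+y_i\|_{y'}+K\leq\|e\|_{y'}+K.
\]
After at most $n$ such changes we reach $H(0)=0$. Thus $\|e\|_y\leq K$, and both $H$ and $F_1$ are bounded.
\end{proof}

\subsection{Vanishing mixed differences}
\begin{proof}[Proof of Theorem~\ref{thm:degree}]
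We take a limit on a countable set and then use finite grids. No measurability in $y$ is needed.

\smallskip
\noindent\textit{Step 1: The limit.}
Fix an orthonormal basis $u_1,\ldots,u_{d-2}$ of $Z$, and enumerate the points of $Y$ with rational coordinates. By Lemma~\ref{lem:pivot}, there are $\varepsilon_\nu\to0$ and $\beta_\nu$ such that $f^\top H(y)f\leq1/\nu$ at the first $\nu$ points. Along a subsequence, $F_1$ and $F_2$ converge at every rational point. From now on $F_1,F_2$ and $H=F_1-K_0F_2$ denote the limits. Inequality \eqref{eq:quadratic} still holds, and Lemma~\ref{lem:trace} holds with error $K\eta$. Since $H(y)$ is positive semidefinite and $f^\top H(y)f=0$,
\begin{equation}\label{eq:Hf}
 H(y)f=0.
\end{equation}

\noindent\textit{Step 2: A discrete envelope formula.}
Put $V_i(y)=(e+y_i)^\top H(y)(e+y_i)$. Let $y^0,\ldots,y^M$ be rational points of $Y$ that differ only in component $i$, with $y_i^{j+1}=y_i^j+\delta u$, where $u\in\{f,u_1,\ldots,u_{d-2}\}$ and $0<M\delta\leq2$. We claim that
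\begin{equation}\label{eq:discrete}
 \sum_{j=0}^{M-1}\left|\frac{V_i(y^{j+1})-V_i(y^j)}\delta-2u^\top H(y^j)(e+y_i^j)\right|\leq K.
\end{equation}
By linearity it suffices to prove this with $F\in\{F_1,F_2\}$ in place of $H$. Let $\Delta_j$ be the corresponding difference quotient, and put $k_j=2u^\top F(y^j)(e+y_i^j)$. Applying \eqref{eq:quadratic} in both directions gives
\[
 k_{j+1}-K\delta\leq\Delta_j\leq k_j+K\delta.
\]
Hence $|\Delta_j-k_j|\leq k_j-k_{j+1}+3K\delta$. The sum telescopes and the $k_j$ are bounded, which proves \eqref{eq:discrete}.

Take $u=f$ and $\delta=1/M$, use \eqref{eq:Hf}, and let $M\to\infty$. For every rational $z$ we obtain
\begin{equation}\label{eq:own}
 V_i(y^{T,z})=V_i(y^{T\sd\{i\},z})\qquad(T\subseteq I,\ i\in I).
\end{equation}

\noindent\textit{Step 3: Each participant changes only orthogonal risk.}
Fix $0<\eta\leq1$. Since $\dim Z=d-2$, there is a nonempty open set of $z\in Z^I$ on which every $\|z_i\|<\eta$ and any $d-1$ of the $z_i$ are affinely independent. Choose in it a closed coordinate cube with rational vertices and positive side length, and divide each side into $M$ equal steps.

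For fixed $T$, $i$ and $u\in\{u_1,\ldots,u_{d-2}\}$, apply \eqref{eq:discrete} to the points $y^{T,z}$ along every grid line in that coordinate. The summand in \eqref{eq:discrete}, averaged over the lower corners of all grid cells, is at most $K/M$. The number of triples $(T,i,u)$ is bounded in terms of $n$ and $d$. Thus at some grid point $z^M$ all these summands are at most $K/M$.

By \eqref{eq:own}, the difference quotients of $V_i$ are the same for $T$ and $T\sd\{i\}$. Write $H_T^M=H(y^{T,z^M})$. Using \eqref{eq:Hf} to replace $e+y_i$ by $e+z_i^M$, we get
\[
 \bigl|u^\top(H_T^M-H_{T\sd\{i\}}^M)(e+z_i^M)\bigr|\leq K/M
 \qquad(u=u_1,\ldots,u_{d-2}).
\]
The left side is zero for $u=f$ by \eqref{eq:Hf}, and for $u=e+z_i^M$ by \eqref{eq:own}. Pass to a subsequence along which $z^M$ converges to a point $z$ of the cube and each $H_T^M$ converges to a matrix $H_T$. The vectors $u_1,\ldots,u_{d-2},f,e+z_i$ span $\R^d$, so
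\begin{equation}\label{eq:kernel}
 H_Tf=0,\qquad(H_T-H_{T\sd\{i\}})(e+z_i)=0\qquad(T\subseteq I,\ i\in I).
\end{equation}

\noindent\textit{Step 4: The degree.}
Let $L\subseteq I$ have $d-1$ members, and consider a mixed difference of $J\mapsto H_{C\sd J}$ in the labels of $L$. By \eqref{eq:kernel}, this matrix annihilates $f$ and each $e+z_i$ with $i\in L$. These $d$ vectors are linearly independent, because the $z_i$, $i\in L$, are affinely independent. The mixed difference is therefore zero.

Thus $q_\eta(J)=\trp H_{C\sd J}$ has degree at most $d-2$. By Lemma~\ref{lem:trace} it satisfies \eqref{eq:sandwich} up to an error $K\eta$. The functions $q_\eta$ are bounded and lie in a fixed finite-dimensional space. Any limit point as $\eta\downarrow0$ has degree at most $d-2$ and satisfies \eqref{eq:sandwich}.
\end{proof}

\end{document}
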